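\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\eps{\varepsilon}

\title{HJB equations in infinite dimensions without smoothing:\\
locally Lipschitz data and sharp growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove existence and uniqueness of mild solutions for Hamilton Jacobi Bellman equations in a
Hilbert space with locally Lipschitz unbounded data and a superquadratic Hamiltonian. The
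coefficients need not be differentiable, and no regularizing property of the transition semigroup
is assumed. For concave Hamiltonians and data bounded from below we find the exact growth
threshold for solvability, and we show that it disappears when the Hamiltonian is coercive. The
results are applied to optimal control with unbounded controls, and to a wave equation with
degenerate noise.
\end{abstract}

\section{Introduction}

Let $H$ and $\Xi$ be real separable Hilbert spaces. This paper is concerned with the problem
\begin{equation}\label{HJB}
\left\{\begin{array}{l}
\dfrac{\partial v}{\partial t}(t,x)+\mathcal L_tv(t,x)+\psi(t,x,v(t,x),\nabla^Bv(t,x))=0,
\qquad t\in[0,T),\ x\in H,\\[2mm]
v(T,x)=\phi(x).
\end{array}\right.
\end{equation}
Here $\nabla^B$ is the derivative along the range of $B\in L(\Xi,H)$, and $\mathcal L_t$ is the
generator of the process
\begin{equation}\label{SDE}
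dX_s=AX_s\,ds+F(s,X_s)\,ds+B\,dW_s,\quad s\in[t,T],\qquad X_t=x,
\end{equation}
driven by a cylindrical Wiener process $W$ in $\Xi$. The local Lipschitz constants of $\phi$ and
$\psi$ in $x$ grow like $|x|^r$, $r\ge0$. The one of $\psi$ in its last variable $z$ grows like
$|z|^l$, $l\ge1$. Throughout,
\[
p=l+1,\qquad q=1+\frac1l .
\]
When \eqref{HJB} comes from a control problem, $q$ is the growth of the cost of the control.

Our starting point is the paper of Masiero and Richou \cite{MR}. For $r<1/l$ they obtain a unique
mild solution of \eqref{HJB} in two situations. In the first (Theorem 5.1 there), $F$, $\phi$ and
$\psi$ are G\^ateaux differentiable. In the second (Theorems 6.3 and 6.5), the data are locally
Lipschitz, $F=BG$, and the Ornstein--Uhlenbeck semigroup maps continuous functions into
$B$-differentiable ones, with a bound of order $t^{-\alpha}$, $\alpha<1$. Our aim is to remove
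these assumptions and to determine the whole admissible range of $r$. We prove the following.

\begin{itemize}
\item If $r<1/l$, equation \eqref{HJB} has a unique mild solution with no differentiability, no
smoothing and no relation between $F$ and $B$. The same holds if $r=1/l$ and $T$ is small.
Uniqueness holds among all mild solutions of growth $|x|^q$, a larger class than in \cite{MR}
(Theorem \ref{thm:general}).
\item Let $\psi$ be concave in $z$, as in any minimization problem, and let the data be bounded
from below, or have negative parts of growth less than $q$. Then \eqref{HJB} is well posed, for all
$T$, when $r\le1+1/l$. If $\psi$ is also coercive, for instance $\psi=\bar g(t,x)-|z|^p$, it is
well posed for every $r$ (Theorem \ref{thm:concave}).
\item Both thresholds are exact. In particular, for every $r>1+1/l$ there is a control problem
with nonnegative costs whose value function is discontinuous. Moreover Lipschitz continuity of the
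data cannot be replaced by H\"older continuity of any order less than one (Section \ref{sec:sharp}).
\end{itemize}

Mild solutions with differentiable data were constructed through backward stochastic differential
equations (BSDEs) by Fuhrman and Tessitore \cite{FT1}, and in the quadratic case by Briand and
Confortola \cite{BC}. For Lipschitz data and no smoothing, \cite{FT2} gives a solution in a weaker
sense, in which $\nabla^Bv$ is replaced by a generalized gradient. The result closest to our first
theorem is due to Masiero \cite{M}. It gives a true $B$-gradient for bounded Lipschitz data and a
Lipschitz Hamiltonian, when the semigroup is smoothing with a possibly non integrable bound. It
still requires $\operatorname{Im}e^{tA}B\subset\operatorname{Im}Q_t^{1/2}$, where $Q_t$ is the
Ornstein--Uhlenbeck covariance. Differentiability along the noise has also been obtained for
viscosity solutions, in \cite{dFFS} for delay equations and in \cite{FFR} for semiconvex
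supersolutions of elliptic equations.

As for growth, the condition $r<1/l$ and the short time result for $r=1/l$ go back, for BSDEs, to
Richou \cite{R}. In finite dimensions, Da Lio and Ley \cite{DL} prove comparison for viscosity
solutions of growth $|x|^q$ of convex equations, and show that blow-up can occur. Data which are
only bounded from below are treated, again in finite dimensions, in \cite{FHT} for quadratic
control problems and in \cite{QR} for the uniformly parabolic model equation. We have not found the
threshold $1+1/l$ in the literature.

Let us describe the method. Moving the initial point by $\eps B\xi$ has almost the same effect as
adding the drift $\eps\xi/\delta$ to $W$ for a short time $\delta$. The two states differ by
$\eps\,o(1)$ as $\delta\to0$, which is negligible for a Lipschitz function, and the second
perturbation is smooth by the Cameron--Martin formula. So a locally Lipschitz solution is
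automatically $B$-differentiable, and
\[
\nabla^Bv(t,x)\xi=\lim_{\delta\to0}\frac1\delta\,
\E\big[v(t+\delta,X_{t+\delta})\langle\xi,W_{t+\delta}-W_t\rangle\big].
\]
Cutting the time interval at $t+\delta$, and neglecting the nonlinear term before that time, is an
idea already used in \cite{M}. Formulae with weights of this kind appear in \cite{MZ} for
nondegenerate noise. It then remains to prove Lipschitz estimates. In the concave case these follow
from moment bounds for the martingale which represents the total cost along an optimal path.

Section \ref{sec:prel} contains the assumptions. In Section \ref{sec:diff} we study
$B$-differentiability and the identification of $Z$. Equation \eqref{HJB} is solved in Section
\ref{sec:general} for general Hamiltonians and in Section \ref{sec:concave} for concave ones.
Section \ref{sec:control} deals with optimal control, and Section \ref{sec:sharp} with the
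counterexamples.

\section{Notations and preliminary results}\label{sec:prel}

\subsection{Notations}

Unless otherwise stated we use the augmented filtration $(\mathcal F_s)$ of $W$, and $\E_s$ is the
conditional expectation given $\mathcal F_s$. We identify $\Xi^*$ with $\Xi$ and often write $z\xi$
for the scalar product. We set $z/|z|=0$ if $z=0$. A function $f:H\to\R$ is $B$-differentiable at
$x$ if there is $\nabla^Bf(x)\in\Xi$ such that
\[
\lim_{\eps\to0}\eps^{-1}\big(f(x+\eps B\xi)-f(x)\big)=\nabla^Bf(x)\xi,\qquad \xi\in\Xi .
\]
Growth bounds in $x$ are always uniform in time. The positive constants $c,C$ may change from line
to line, and do not depend on the initial condition $(t,x)$.

\subsection{The forward equation}

The following is assumed in the whole paper.

\begin{hypothesis}\label{hyp:X}
\begin{enumerate}
\item $A$ generates a strongly continuous semigroup in $H$ and $B\in L(\Xi,H)$. The operators
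$Q_s=\int_0^se^{\sigma A}BB^*e^{\sigma A^*}d\sigma$ are of trace class, and
$\int_0^se^{(s-\sigma)A}B\,dW_\sigma$ has a continuous version.
\item $F:[0,T]\times H\to H$ is continuous, $|F(t,0)|\le K$ and $|F(t,x)-F(t,x')|\le K|x-x'|$.
\end{enumerate}
\end{hypothesis}

Continuity of the paths is also used in \cite{MR} (Proposition 2.2 there). It holds if
$\int_0^1s^{-\eps}\|e^{sA}B\|_{HS}^2ds<\infty$ for some $\eps>0$, see \cite{DZ}. Equation
\eqref{SDE} is solved path by path in mild form. Its solution $X=X^{t,x}$ is a continuous Markov
process, and $|X^{t,x}_s-X^{t,x'}_s|\le C|x-x'|$ by the Gronwall lemma. We write
$P_{t,s}[f](x)=\E f(X^{t,x}_s)$ and
\[
X^*_s=\sup_{\sigma\in[t,s]}|X_\sigma|,\qquad
\tau_j=\inf\{s\ge t:|X_s|\ge j\}\wedge T,\quad j>|x|.
\]

Let $b$ be a predictable $\Xi$-valued process on $[t,T]$ whose stochastic exponential has mean one.
We denote by $\Q^b$ the Girsanov measure under which $W^b=W-\int_t^\cdot b_s\,ds$ is a Wiener
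process, and by $\E^b$ its expectation. Set
\[
\Theta=1+|x|+\sup_{s\in[t,T]}\Big|\int_t^se^{(s-\sigma)A}B\,dW^b_\sigma\Big| .
\]
The law of $\Theta$ under $\Q^b$ does not depend on $b$. By the Fernique theorem it has Gaussian
tails, uniformly in $t$. Together with the Gronwall lemma this gives
\begin{equation}\label{drift}
X^*_s\le C\Big(\Theta+\int_t^s|b_\sigma|\,d\sigma\Big),\qquad
\E^b\Theta^k\le C_k(1+|x|)^k\quad(k>0),
\end{equation}
with constants independent of $b$. We say that $b$ has \emph{linear growth} if
$|b_s|\le N(1+X^*_s)$ for some $N$. Then the Novikov condition holds on short intervals, so $\Q^b$
is well defined, and \eqref{drift} yields $X^*_T\le C_N\Theta$.

\begin{lemma}\label{lem:lin}
Let $-dY_s=f_s\,ds-Z_s\,dW_s$, let $\tau$ be a stopping time with values in $[t,T]$, and suppose
\[
f_s\le\kappa_s+K|Y_s|+Z_sb_s\quad\text{on }[t,\tau].
\]
Assume that $b$ has linear growth and that $Y,Z,\kappa$ are bounded by a polynomial in $X^*_T$. Then
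\[
Y_t\le\E^b_t\Big[\Gamma_\tau Y_\tau+\int_t^\tau\Gamma_s\kappa_s\,ds\Big]
\]
for a process $\Gamma$ with values in $[e^{-KT},e^{KT}]$.
\end{lemma}

\begin{proof}
Take $\Gamma_s=\exp\int_t^sK\operatorname{sgn}(Y_\sigma)\,d\sigma$. On $[t,\tau]$ we have
$d(\Gamma Y)\ge-\Gamma\kappa\,ds+\Gamma Z\,dW^b$, and the stochastic integral is a
$\Q^b$-martingale.
\end{proof}

\subsection{The data and the notion of solution}

\begin{hypothesis}\label{hyp:data}
The maps $\phi:H\to\R$ and $\psi:[0,T]\times H\times\R\times\Xi\to\R$ are continuous,
$|\phi(0)|+|\psi(t,0,0,0)|\le K$, and for some $l\ge1$, $r\ge0$,
\begin{align*}
|\phi(x)-\phi(x')|+|\psi(t,x,y,z)-\psi(t,x',y,z)|&\le K(1+|x|+|x'|)^r|x-x'|,\\
|\psi(t,x,y,z)-\psi(t,x,y',z')|&\le K|y-y'|+K(1+|z|+|z'|)^l|z-z'|.
\end{align*}
\end{hypothesis}

This is Hypothesis 3.1 of \cite{MR} without the restriction $r<1/l$.

\begin{definition}\label{def:mild}
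A continuous function $v:[0,T]\times H\to\R$ is a mild solution of \eqref{HJB} if:
\begin{enumerate}
\item $v(t,\cdot)$ is $B$-differentiable for $t<T$, and $(t,x)\mapsto\nabla^Bv(t,x)\xi$ is
continuous on $[0,T)\times H$ for every $\xi\in\Xi$;
\item $v$ and $\nabla^Bv$ have polynomial growth in $x$;
\item for all $t\in[0,T]$ and $x\in H$,
\[
v(t,x)=P_{t,T}[\phi](x)+\int_t^TP_{t,s}\big[\psi(s,\cdot,v(s,\cdot),\nabla^Bv(s,\cdot))\big](x)\,ds .
\]
\end{enumerate}
\end{definition}

Definition 5.1 of \cite{MR} is the special case in which the orders of growth are $r+1$ and $r$.

We shall use one standard result on BSDEs \cite{FT1,FT2}. If $\phi$ and $\psi$ are globally
Lipschitz in $(x,y,z)$, uniformly in time, then
\begin{equation}\label{BSDE}
-dY_s=\psi(s,X^{t,x}_s,Y_s,Z_s)\,ds-Z_s\,dW_s,\qquad Y_T=\phi(X^{t,x}_T),
\end{equation}
has a unique square integrable solution $(Y^{t,x},Z^{t,x})$. The function $v(t,x)=Y^{t,x}_t$ is
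deterministic and continuous, $Y^{t,x}_s=v(s,X^{t,x}_s)$, and
\begin{equation}\label{standard}
\E\sup_s|Y^{t,x}_s-Y^{t,x'}_s|^2+\E\int_t^T|Z^{t,x}_s-Z^{t,x'}_s|^2ds\le C|x-x'|^2 .
\end{equation}

\section{Differentiability along the noise and identification of $Z$}\label{sec:diff}

The first result of this section takes the place of the smoothing assumption.

\begin{proposition}\label{prop:diff}
Let $v:[0,T]\times H\to\R$ be continuous. Suppose that for each $(t,x)$ there are square integrable
predictable processes $f^{t,x}$, $Z^{t,x}$ such that
\begin{equation}\label{semimart}
v(s,X^{t,x}_s)=v(t,x)-\int_t^sf^{t,x}_\sigma d\sigma+\int_t^sZ^{t,x}_\sigma dW_\sigma,
\qquad s\in[t,T].
\end{equation}
Suppose also that, for some $k\ge0$ and all $t,x,x'$,
\begin{equation}\label{lipf}
|v(t,x)-v(t,x')|+\|f^{t,x}-f^{t,x'}\|_{L^{3/2}(\Omega\times[t,T])}\le C(1+|x|+|x'|)^k|x-x'|.
\end{equation}
Then $v(t,\cdot)$ is $B$-differentiable for $t<T$, and $\nabla^Bv:[0,T)\times H\to\Xi$ is
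continuous in norm. Moreover $|\nabla^Bv(t,x)|\le C(1+|x|)^k$, and
$Z^{t,x}_s=\nabla^Bv(s,X^{t,x}_s)$ holds $ds\otimes d\P$-a.e.
\end{proposition}

\begin{proof}
\emph{Existence of the derivative.} Let $|\xi|\le1$, $0<\delta\le T-t$ and $0<|\eps|\le1$. Put
$X=X^{t,x}$ and $X'=X^{t,x+\eps B\xi}$. Let $X''$ solve \eqref{SDE} on $[t,t+\delta]$, starting
from $x$, with the additional drift $\eps\delta^{-1}B\xi$. By the Gronwall lemma,
$|X'-X|+|X''-X|\le C|\eps|$ on this interval. Inserting this bound in the mild equations we get
\begin{align}
|X'_{t+\delta}-X_{t+\delta}|&\le|\eps|\big(|e^{\delta A}B\xi|+C\delta\big),\label{XX1}\\
|X'_{t+\delta}-X''_{t+\delta}|&\le|\eps|\big(\omega_\xi(\delta)+C\delta\big),\qquad
\omega_\xi(\delta):=\Big|e^{\delta A}B\xi-\frac1\delta\int_0^\delta e^{\sigma A}B\xi\,d\sigma\Big|.
\label{XX2}
\end{align}
By strong continuity, $\omega_\xi(\delta)\to0$ as $\delta\to0$. Taking expectations in
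\eqref{semimart}, and using \eqref{lipf} and the H\"older inequality,
\begin{equation}\label{short}
\big|v(t,x+\eps B\xi)-v(t,x)-\E[v(t+\delta,X'_{t+\delta})-v(t+\delta,X_{t+\delta})]\big|
\le C(1+|x|)^k|\eps|\delta^{1/3}.
\end{equation}
Set $N=\langle\xi,W_{t+\delta}-W_t\rangle$. The Cameron--Martin formula gives
\[
\E\, v(t+\delta,X''_{t+\delta})
=\E\Big[v(t+\delta,X_{t+\delta})\exp\Big(\frac{\eps N}{\delta}-\frac{\eps^2|\xi|^2}{2\delta}\Big)\Big].
\]
Since $v$ has polynomial growth, this is differentiable at $\eps=0$, with derivative
\[
\zeta_\delta(t,x)\xi:=\delta^{-1}\E[v(t+\delta,X_{t+\delta})N].
\]
We replace $X'$ by $X''$ in \eqref{short}, estimating the error by \eqref{lipf} and \eqref{XX2}:
\begin{equation}\label{key}
\limsup_{\eps\to0}\Big|\frac{v(t,x+\eps B\xi)-v(t,x)}{\eps}-\zeta_\delta(t,x)\xi\Big|
\le C(1+|x|)^k\big(\omega_\xi(\delta)+\delta^{1/3}\big).
\end{equation}
The difference quotient does not depend on $\delta$. Hence its upper and lower limits coincide, and
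equal $\lim_{\delta\to0}\zeta_\delta(t,x)\xi$. This limit is linear in $\xi$, and by \eqref{lipf}
it is bounded by $C(1+|x|)^k|\xi|$.

\emph{Continuity.} The pair $(X_{t+\delta},N)$ has the law of
$(\hat X_\delta,\langle\xi,W_\delta\rangle)$, where $\hat X$ starts from $x$ at time $0$ and has
nonlinear drift $F(t+\cdot,\cdot)$. By the Gronwall lemma, $\hat X_\delta$ is pathwise continuous
in $(t,x)$. So $\zeta_\delta\xi$ is continuous on $[0,T-\delta]\times H$ by dominated convergence.
By \eqref{key}, $\zeta_\delta\xi\to\nabla^Bv\,\xi$ locally uniformly, and the limit is continuous.
Next, \eqref{XX1} and \eqref{short} give
\[
|\nabla^Bv(t,x)\xi|\le C(1+|x|)^k\big(|e^{\delta A}B\xi|+\delta^{1/3}\big),\qquad |\xi|\le1 .
\]
The operator $e^{\delta A}B$ is Hilbert--Schmidt for almost every $\delta>0$, hence for all
$\delta>0$ by the semigroup law. Let $\pi_n\uparrow I$ be finite rank orthogonal projections in
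$\Xi$. Then $\|e^{\delta A}B(I-\pi_n)\|\to0$ for each $\delta$, so $\pi_n\nabla^Bv\to\nabla^Bv$
locally uniformly. This proves continuity in norm.

\emph{Identification.} We drop the indices $t,x$. By the Markov property and \eqref{semimart},
\[
\zeta_\delta(s,X_s)\xi=\frac1\delta\E_s\int_s^{s+\delta}Z_\sigma\xi\,d\sigma
-\frac1\delta\E_s\Big[\langle\xi,W_{s+\delta}-W_s\rangle\int_s^{s+\delta}f_\sigma\,d\sigma\Big].
\]
The $L^1(\Omega)$ norm of the last term is at most $(\E\int_s^{s+\delta}|f_\sigma|^2d\sigma)^{1/2}$,
which tends to $0$. The first term tends to $Z_s\xi$ at every Lebesgue point of
$s\mapsto Z_s\xi\in L^2(\Omega)$. We conclude by separability of $\Xi$.
\end{proof}

For uniqueness we need the converse statement, for mild solutions which are not known to be
Lipschitz. A related Dynkin formula for mild solutions is proved, by a different method, in
\cite{FG}.

\begin{proposition}\label{prop:ident}
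Assume Hypothesis \ref{hyp:data} and let $w$ be a mild solution of \eqref{HJB}. Then, for every
$(t,x)$, the pair $(w(s,X^{t,x}_s),\nabla^Bw(s,X^{t,x}_s))$ solves \eqref{BSDE}.
\end{proposition}

\begin{proof}
The function $f(s,y)=\psi(s,y,w(s,y),\nabla^Bw(s,y))$ is Borel, and $|f(s,y)|\le C_1(1+|y|)^k$ for
some $C_1,k$. By the Markov property, $w(s,X_s)+\int_t^sf(\sigma,X_\sigma)d\sigma$ is a square
integrable martingale, for every initial condition. We write it as $w(t,x)+\int_t^sZ_\sigma dW_\sigma$,
and we have to identify $Z$.

Fix $\xi\in\Xi$, $y\in H$ and $s<s+\delta<T$. Let $X^\xi$ solve \eqref{SDE} from $(s,y)$ with the
additional drift $B\xi$, and set
\[
D_\delta(s,y)=\delta^{-1}\big(\E\, w(s+\delta,X^\xi_{s+\delta})-w(s,y)\big).
\]
We approximate this drift by jumps. Let $X^n$ start from $X^n_{s-}=y$, jump by $\delta B\xi/n$ at
the times $s_i=s+i\delta/n$, $0\le i<n$, and follow \eqref{SDE} in between. The sums
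$\frac\delta n\sum_{s_i\le\sigma}e^{(\sigma-s_i)A}B\xi$ converge to the corresponding integral
uniformly in $\sigma$. By the Gronwall lemma, $X^n\to X^\xi$ uniformly in $(\sigma,\omega)$. The
martingale property on each subinterval gives
\begin{align*}
\E\, w(s+\delta,X^n_{s+\delta})-w(s,y)
={}&\frac\delta n\sum_{i<n}\E\int_0^1\nabla^Bw\Big(s_i,X^n_{s_i-}+\frac{\lambda\delta}{n}B\xi\Big)\xi\,d\lambda\\
&-\E\int_s^{s+\delta}f(\sigma,X^n_\sigma)\,d\sigma .
\end{align*}
We let $n\to\infty$, using for $f$ only its bound:
\[
\Big|D_\delta(s,y)-\frac1\delta\E\int_s^{s+\delta}\nabla^Bw(\sigma,X^\xi_\sigma)\xi\,d\sigma\Big|
\le\frac{C_1}\delta\E\int_s^{s+\delta}(1+|X^\xi_\sigma|)^kd\sigma .
\]
Therefore $\limsup_{\delta\to0}|D_\delta(s,y)-\nabla^Bw(s,y)\xi|\le C_1(1+|y|)^k$.

On the other hand, let
$\mathcal E_\sigma=\exp(\langle\xi,W_\sigma-W_s\rangle-|\xi|^2(\sigma-s)/2)$. The Girsanov theorem
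and the Markov property give
\[
D_\delta(s,X_s)=\frac1\delta\E_s\int_s^{s+\delta}\mathcal E_\sigma\big(Z_\sigma\xi-f(\sigma,X_\sigma)\big)d\sigma .
\]
For almost every $s$ this converges in $L^1(\Omega)$ to $Z_s\xi-f(s,X_s)$. Hence
\[
|(Z_s-\nabla^Bw(s,X_s))\xi|\le2C_1(1+|X_s|)^k\qquad ds\otimes d\P\text{-a.e.}
\]
The right hand side does not depend on $\xi$. Letting $\xi$ range over a countable dense subset of
$\Xi$, we obtain $Z_s=\nabla^Bw(s,X_s)$.
\end{proof}

From now on we pass from mild solutions to BSDEs without further comment.

\section{Mild solution of the semilinear PDE: the general Hamiltonian case}\label{sec:general}

\begin{theorem}\label{thm:general}
Assume Hypotheses \ref{hyp:X} and \ref{hyp:data}. Suppose that $r<1/l$, or that $r=1/l$ and
$T\le T_0$, where $T_0>0$ depends only on $A,B,K,l$. Then \eqref{HJB} has a mild solution $v$ such
that
\begin{gather*}
|v(t,x)|\le C(1+|x|)^{r+1},\qquad|\nabla^Bv(t,x)|\le C(1+|x|)^r,\\
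|v(t,x)-v(t,x')|\le C(1+|x|+|x'|)^r|x-x'|,
\end{gather*}
and $\nabla^Bv$ is continuous in norm on $[0,T)\times H$. Every mild solution $w$ with
$|w(t,x)|\le C(1+|x|)^q$ for some $C$ coincides with $v$.
\end{theorem}

We begin with a comparison principle. It needs no convexity, and it restricts the gradient of only
one of the two solutions.

\begin{proposition}\label{prop:comp}
For $i=1,2$, let $v^i$ be a mild solution with data $(\phi^i,\psi^i)$ satisfying Hypothesis
\ref{hyp:data} with the same $l$. Assume that $\phi^1\le\phi^2$, $\psi^1\le\psi^2$ and
$v^1-v^2\le C(1+|x|)^q$. If $|\nabla^Bv^i|^l\le C(1+|x|)$ for at least one $i$, then $v^1\le v^2$.
\end{proposition}

\begin{proof}
Let $Y_s=(v^1-v^2)(s,X_s)$ and $Z_s=\nabla^B(v^1-v^2)(s,X_s)$. Then $Y_T\le0$ and
$-dY=f\,ds-Z\,dW$, with $f_s\le K|Y_s|+C_1(1+|X_s|+|Z_s|^l)|Z_s|$. The process
\[
b^j_s=\big(C_1(1+|X_s|+|Z_s|^l)+|Z_s|^l\big)\frac{Z_s}{|Z_s|}\,1_{s\le\tau_j}
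\]
is bounded, and $f\le-|Z|^p+K|Y|+Zb^j$ on $[t,\tau_j]$. Set $I_j=\int_t^{\tau_j}|Z_s|^pds$. By
Lemma \ref{lem:lin},
\[
Y_t\le\E^{b^j}\big[C(1+X^*_{\tau_j})^q1_{\tau_j<T}-e^{-KT}I_j\big].
\]
Since $lq=p$, estimate \eqref{drift} and the Gronwall and H\"older inequalities give
\begin{equation}\label{compX}
(1+X^*_{\tau_j})^q\le C\big(\Theta^q+(T-t)^{q-1}I_j\big).
\end{equation}
So there is $\delta_0>0$, independent of $x$ and $j$, such that for $T-t\le\delta_0$
\[
Y_t+\tfrac12e^{-KT}\E^{b^j}I_j\le C\,\E^{b^j}[\Theta^q1_{\tau_j<T}]
\le C(1+|x|)^q\,\Q^{b^j}(\tau_j<T)^{1/2}.
\]
In particular $\E^{b^j}I_j$ is bounded in $j$. By \eqref{compX},
$\Q^{b^j}(\tau_j<T)=O(j^{-q})$, and the same inequality now gives $Y_t\le0$. Thus $v^1\le v^2$ for
$t\ge T-\delta_0$. We repeat the argument on successive intervals of length $\delta_0$.
\end{proof}

Next we introduce a truncation which is used both here and in Section \ref{sec:concave}. Fix
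$m\in[1,r+1]$ and $\mu\in\{0,K\}$, and let $\theta_n(x)=\min\{1,(2-|x|/n)^+\}$ for $n\ge1$. Define
\begin{equation}\label{trunc}
\begin{aligned}
\phi_0(x)&=\phi(0)-\mu(1+|x|)^m,&\qquad\phi_n&=\phi_0+\theta_n(\phi-\phi_0),\\
\psi_0(t,x,y,z)&=\psi(t,0,y,z)-\mu(1+|x|)^m,&\psi_n&=\psi_0+\theta_n(\psi-\psi_0).
\end{aligned}
\end{equation}
Let $D$ stand for $\phi-\phi_0$ or $\psi-\psi_0$, as a function of $x$. Then
$|D(x)|\le C(1+|x|)^{r+1}$, and for $|x'|\le|x|$,
\[
|(\theta_nD)(x)-(\theta_nD)(x')|\le1_{|x|\le2n}|D(x)-D(x')|+1_{|x'|\le2n}\,n^{-1}|D(x')|\,|x-x'|.
\]
Hence $\theta_nD$ is globally Lipschitz in $x$, and $(\phi_n,\psi_n)$ satisfies Hypothesis
\ref{hyp:data} uniformly in $n$, with unchanged constants in $y$ and $z$. With the convention
$(\phi_\infty,\psi_\infty)=(\phi,\psi)$, we also have
\begin{equation}\label{truncdiff}
|\phi_n-\phi_{n'}|+|\psi_n-\psi_{n'}|\le C(1+|x|)^{r+1}1_{|x|>n\wedge n'}
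\le\frac{C(1+|x|)^{r+2}}{n\wedge n'} .
\end{equation}

\begin{lemma}\label{lem:limit}
Assume Hypothesis \ref{hyp:data}. For $n\ge1$ let $v_n$ be a mild solution with data
$(\phi_n,\psi_n)$. Suppose that, with $C$ and $k$ independent of $n,n'$,
\begin{equation}\label{unif}
\begin{aligned}
|v_n(t,x)-v_n(t,x')|&\le C(1+|x|+|x'|)^k|x-x'|,\\
|v_n(t,x)-v_{n'}(t,x)|&\le C(1+|x|)^k/(n\wedge n').
\end{aligned}
\end{equation}
Then $v=\lim_nv_n$ is a mild solution of \eqref{HJB}, and $\nabla^Bv$ is continuous in norm.
\end{lemma}

\begin{proof}
The limit $v$ is continuous and satisfies the first bound in \eqref{unif}. Let
$Y^n_s=v_n(s,X_s)$, $Z^n_s=\nabla^Bv_n(s,X_s)$ and $f^n_s=\psi_n(s,X_s,Y^n_s,Z^n_s)$. These
processes are bounded by a polynomial in $X^*_T$ which does not depend on $n$. By the It\^o formula,
\[
\E\int_t^T|Z^n-Z^{n'}|^2ds\le\E|Y^n_T-Y^{n'}_T|^2+2\E\int_t^T|Y^n-Y^{n'}|\,|f^n-f^{n'}|\,ds\to0 .
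\]
So $Z^n$ converges to a process $Z$ with the same bound. By dominated convergence, $Y_s=v(s,X_s)$
and $Z$ solve \eqref{BSDE}. Put $f_s=\psi(s,X_s,Y_s,Z_s)$.

Let primes denote the same objects for the initial condition $(t,x')$, and let $\Pi$ denote a
polynomial in $X^*_T+(X')^*_T$ which may change from line to line. We have
\[
|Y-Y'|\le\Pi|x-x'|,\qquad|f-f'|\le\Pi\,(|x-x'|+|Z-Z'|).
\]
The It\^o formula for $|Y-Y'|^2$ and the Young inequality give
$\E\int_t^T|Z-Z'|^2ds\le|x-x'|^2\,\E\Pi$. The H\"older inequality with $\frac23=\frac16+\frac12$
then gives \eqref{lipf}. We apply Proposition \ref{prop:diff} and take expectations in
\eqref{BSDE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\emph{Step 1: $r=0$.} We truncate in $z$, as in \cite{R,MR}. Compose $\psi$ with the projection of
$z$ on the ball of radius $M$. The new data are globally Lipschitz. By \eqref{standard} and
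Proposition \ref{prop:diff}, $v(t,x)=Y^{t,x}_t$ is a mild solution for them, with bounded
$B$-gradient. Lemma \ref{lem:lin} applies to $Y^{t,x'}-Y^{t,x}$, with a bounded $b$ and
$\kappa=C|x-x'|$. It shows that $v$ is Lipschitz in $x$ with a constant independent of $M$. So
$|\nabla^Bv|\le M$ for large $M$, and $v$ solves \eqref{HJB}.

\emph{Step 2: uniform Lipschitz estimate for $r>0$.} We use \eqref{trunc} with $\mu=0$. Step 1
gives solutions $v_n$ with bounded $B$-gradient. For fixed $n$ and $\rho\ge1$ let
\[
\Lambda(\rho)=\sup_{s<T,\ y\in H}\frac{|\nabla^Bv_n(s,y)|}{(\rho+|y|)^r},\qquad
\lambda=\Lambda(\rho)^l\rho^{rl-1}.
\]
The function $\Lambda$ is finite and tends to $0$ as $\rho\to\infty$. It is continuous, since
$\Lambda(\rho')\le\Lambda(\rho)\le(\rho'/\rho)^r\Lambda(\rho')$ for $\rho\le\rho'$.

Let $|x-x'|\le1$, and let $(Y,Z)$, $(Y',Z')$ be the pairs associated with $v_n$ and the initial
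points $x$, $x'$. We apply Lemma \ref{lem:lin} to $Y'-Y$ with
\begin{equation}\label{bchoice}
\kappa=C(1+|X|)^r|x-x'|,\qquad b=K(1+|Z|+|Z'|)^l\frac{Z'-Z}{|Z'-Z|}.
\end{equation}
As $rl\le1$, we have $|b_s|\le C(1+\lambda(\rho+|X_s|))$. By \eqref{drift} and the Gronwall lemma,
$\rho+X^*_T\le C(\rho+\Theta)e^{C\lambda T}$. Exchanging also $x$ and $x'$, we obtain
\begin{equation}\label{liprho}
|v_n(t,x')-v_n(t,x)|\le Ce^{C\lambda T}(\rho+|x|)^r|x-x'|.
\end{equation}
Consequently
\[
\Lambda(\rho)\le C_0\exp\big(C_0T\Lambda(\rho)^l\rho^{rl-1}\big),
\]
where $C_0$ does not depend on $n$ and $\rho$, and can be taken the same for all $T\le1$. Choose
$\rho_0\ge1$ such that $C_0T(2C_0)^l\rho_0^{rl-1}<\log2$. This is possible if $rl<1$, or if $rl=1$
and $T$ is small. Then $\Lambda$ cannot take the value $2C_0$ on $[\rho_0,\infty)$. Since it is
continuous and vanishes at infinity, $\Lambda(\rho_0)<2C_0$. Now \eqref{liprho}, applied along a
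segment, gives the first bound in \eqref{unif} with exponent $r$.

\emph{Step 3: conclusion.} Apply Lemma \ref{lem:lin} to $(v_{n'}-v_n)(s,X_s)$. We take $b$ as in
\eqref{bchoice}, with $Z,Z'$ the gradients of $v_n,v_{n'}$ along $X$, and $\kappa$ equal to the
right hand side of \eqref{truncdiff}. By Step 2, $|b_s|\le C(1+|X_s|)$ uniformly in $n,n'$. This
gives the second bound in \eqref{unif}. Lemma \ref{lem:limit} provides $v$, and the stated
estimates follow from Step 2. Since $r+1\le q$ and $rl\le1$, uniqueness follows from Proposition
\ref{prop:comp}.
\end{proof}

\section{Mild solution of the semilinear PDE: the concave Hamiltonian case}\label{sec:concave}

We now go beyond $r=1/l$. When $\psi$ is concave in $z$, we denote by $\partial_z\psi(t,x,y,z)$ its
superdifferential. For $u$ in this set we define
\[
L=\psi(t,x,y,z)-\psi(t,x,y,0)-zu=\sup_{z'}\{\psi(t,x,y,z')-\psi(t,x,y,0)-z'u\}.
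\]
By Hypothesis \ref{hyp:data}, the expression in braces is at least $-K(1+|z'|)^l|z'|-z'u$. Hence
\begin{equation}\label{Lu}
L\ge0,\qquad|u|^q\le C(1+L),\qquad\text{and also}\quad|u|\le K(1+2|z|)^l .
\end{equation}

\begin{hypothesis}\label{hyp:conc}
The function $\psi$ is concave in $z$, and for some $m\in[1,q)$
\[
\phi(x)\ge\phi(0)-K(1+|x|)^m,\qquad\psi(t,x,y,z)\ge\psi(t,0,y,z)-K(1+|x|)^m .
\]
\end{hypothesis}

\begin{hypothesis}[coercivity]\label{hyp:coer}
There is $C$ such that $|z|^2\le C(1+L)$ for all $(t,x,y,z)$ and all $u\in\partial_z\psi(t,x,y,z)$.
\end{hypothesis}

\begin{remark}\label{rem:coer}\rm
If $\psi=\bar g(t,x)+h(t,y,z)$, the inequalities of Hypothesis \ref{hyp:conc} hold, after
increasing $K$, as soon as $\phi$ and $\bar g$ are bounded from below. Hypothesis \ref{hyp:coer}
holds if $\psi(t,x,y,z)\le\psi(t,x,y,0)-c|z|^p+C$. Indeed $L\ge0$ then gives
$|u||z|\ge c|z|^p-C$, and so $|z|^p\le C(1+|u|^q)\le C(1+L)$.
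\end{remark}

\begin{theorem}\label{thm:concave}
Assume Hypotheses \ref{hyp:X}, \ref{hyp:data} and \ref{hyp:conc}, and one of the following:
\begin{enumerate}
\item[(a)] $r\le q=1+1/l$;
\item[(b)] $r\ge0$ is arbitrary and Hypothesis \ref{hyp:coer} holds.
\end{enumerate}
Then, for every $T$, equation \eqref{HJB} has a mild solution $v$ such that
\[
-C(1+|x|)^m\le v(t,x)\le C(1+|x|)^{r+1},\qquad
|\nabla^Bv(t,x)|\le C\big(1+|x|^q+v^+(t,x)\big)^{r/q}.
\]
It is Lipschitz in $x$ on bounded sets, and $\nabla^Bv$ is continuous in norm on $[0,T)\times H$.
Every mild solution $w$ satisfies $w\le v$. If $w(t,x)\ge-C(1+|x|)^q$ for some $C$, then $w=v$.
\end{theorem}

The proof rests on an energy inequality. Let $w$ be a mild solution for data satisfying Hypotheses
\ref{hyp:data} and \ref{hyp:conc}. Put $Y_s=w(s,X_s)$ and $Z_s=\nabla^Bw(s,X_s)$, and let
$u_s\in\partial_z\psi(s,X_s,Y_s,Z_s)$ be predictable. One may take the element of least norm, which
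is Borel because it is the pointwise limit of the gradients of the Moreau--Yosida regularizations.
Let $L_s$ be the corresponding value of $L$, and let $I_s=\int_t^sL_\sigma d\sigma$. Write
$\psi(s,X_s,Y_s,0)=\psi(s,X_s,0,0)+\alpha_sY_s$ with $|\alpha_s|\le K$, and set
\[
\Gamma_s=\exp\int_t^s\alpha_\sigma d\sigma,\qquad
M_s=\Gamma_sY_s+\int_t^s\Gamma_\sigma\big(\psi(\sigma,X_\sigma,0,0)+L_\sigma\big)d\sigma .
\]

\begin{lemma}\label{lem:energy}
Let $\tau$ be a stopping time with values in $[t,T]$ such that $\Q^b$ is well defined for
$b=u1_{[t,\tau]}$. For $s\le\tau$,
\begin{equation}\label{M}
M_s=w(t,x)+\int_t^s\Gamma_\sigma Z_\sigma dW^b_\sigma,\qquad(X^*_s)^q\le C(\Theta^q+I_s).
\end{equation}
If $s\le\tau$ and $Y_s\ge-C_1(1+|X_s|)^m$, then
\begin{equation}\label{energy}
M_s\ge c\,(Y_s^++I_s)-C\Theta^m .
\end{equation}
The constants depend only on $C_1$, $T$ and the constants in the hypotheses.
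\end{lemma}

\begin{proof}
The generator of the BSDE equals $\psi(s,X_s,0,0)+\alpha_sY_s+L_s+Z_su_s$, so the identity in
\eqref{M} follows from the product rule. The inequality in \eqref{M} follows from \eqref{drift} and
\eqref{Lu}. Finally
\[
M_s\ge e^{-KT}(Y_s^++I_s)-C(1+X^*_s)^m\ge e^{-KT}(Y_s^++I_s)-C\big(\Theta^m+I_s^{m/q}\big).
\]
Since $m<q$ and $\Theta\ge1$, the Young inequality gives \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
The inequalities of Hypothesis \ref{hyp:conc} always hold with $r+1$ in place of $m$, so we may
assume $m\le r+1$. We use \eqref{trunc} with $\mu=K$. Then $\phi_n\le\phi$ and $\psi_n\le\psi$. As
a function of $z$, $\psi_n$ is a convex combination of $\psi(t,x,y,\cdot)$ and $\psi(t,0,y,\cdot)$,
up to an additive constant. Hence Hypothesis \ref{hyp:conc} holds uniformly in $n$. In case (b) so
does Hypothesis \ref{hyp:coer}, by the sum rule for superdifferentials.

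The truncated data also satisfy Hypothesis \ref{hyp:data} with $m-1<1/l$ in place of $r$, and with a
constant depending on $n$. Theorem \ref{thm:general} gives mild solutions $v_n$ with
\begin{equation}\label{vn}
|v_n(t,x)|\le C_n(1+|x|)^m,\qquad|\nabla^Bv_n(t,x)|^l\le C_n(1+|x|).
\end{equation}
We take $w=v_n$ in the notation above. By \eqref{Lu} and \eqref{vn}, $u$ has linear growth. So
Lemma \ref{lem:energy} applies with $\tau=T$, the process $M$ is a $\Q^u$-martingale, and all the
moments below are finite. From now on the constants do not depend on $n$.

\emph{Step 1: bounds on $v_n$.} Concavity and \eqref{Lu} at $z=0$ give
\[
\psi_n(s,x,y,z)\le C(1+|x|)^{r+1}+K|y|+K|z|.
\]
Lemma \ref{lem:lin}, with $|b|\le K$, yields $v_n\le C(1+|x|)^{r+1}$. Inequality \eqref{energy}
holds at $s=T$ by the lower bound on $\phi_n$. Therefore $v_n(t,x)=\E^uM_T\ge-C(1+|x|)^m$. In turn
this shows that \eqref{energy} holds for all $s$. Set
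\[
V_n(t,x)=1+|x|^q+v_n^+(t,x).
\]
Taking expectations in \eqref{energy} and \eqref{M}, we get
\begin{equation}\label{qmoment}
\E^u(1+X^*_T)^q\le CV_n(t,x).
\end{equation}

\emph{Step 2: a first gradient estimate.} Let $|x-x'|\le1$, and let $(X',Y',Z')$ correspond to
$x'$. By concavity,
\[
\psi_n(s,X',Y',Z')-\psi_n(s,X,Y,Z)\le C(1+|X|)^r|x-x'|+K|Y'-Y|+(Z'-Z)u .
\]
Lemma \ref{lem:lin} gives
\begin{equation}\label{onesided}
v_n(t,x')-v_n(t,x)\le C|x-x'|\,\E^u(1+X^*_T)^r .
\end{equation}
Choosing $x'=x\pm\eps B\xi$, we find $|\nabla^Bv_n(t,x)|\le C\E^u(1+X^*_T)^r$. In case (a) this and
\eqref{qmoment} imply $|\nabla^Bv_n|\le CV_n$ everywhere. In case (b) we have
$|Z_s|^2\le C(1+L_s)$. Thus, in both cases,
\begin{equation}\label{Zbound}
|Z_s|^2\le C\big(L_s+V_n(s,X_s)^2\big).
\end{equation}

\emph{Step 3: moments of every order.} Let
$S_s=I_s+\sup_{\sigma\in[t,s]}V_n(\sigma,X_\sigma)$. By Lemma \ref{lem:energy} and \eqref{Zbound},
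\begin{gather*}
S_s\le C\Big(\Theta^q+v_n^+(t,x)+\sup_{\sigma\in[t,s]}\Big|\int_t^\sigma\Gamma Z\,dW^u\Big|\Big),\\
\int_t^s|Z_\sigma|^2d\sigma\le C\Big(S_s+\int_t^sS_\sigma^2\,d\sigma\Big).
\end{gather*}
For $k\ge2$, the Burkholder--Davis--Gundy inequality gives
\[
\E^uS_s^k\le C_k\Big(V_n(t,x)^k+\E^uS_s^{k/2}+\int_t^s\E^uS_\sigma^k\,d\sigma\Big).
\]
The middle term is absorbed by the Young inequality, and the Gronwall lemma yields
$\E^uS_T^k\le C_kV_n(t,x)^k$. Hence
\begin{equation}\label{allmoments}
\E^u(1+X^*_T)^k\le C_kV_n(t,x)^{k/q}\qquad\text{for every }k>0 .
\end{equation}
Now \eqref{onesided} becomes $v_n(t,x')-v_n(t,x)\le CV_n(t,x)^{r/q}|x-x'|$ for $|x-x'|\le1$. By
Step 1, $V_n$ has polynomial growth uniformly in $n$. Exchanging $x$ and $x'$ and subdividing
segments, we obtain the first bound in \eqref{unif}.

\emph{Step 4: existence and uniqueness.} Let $n'\in\N\cup\{\infty\}$, and let $w$ be any mild
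solution with data $(\phi_{n'},\psi_{n'})$. By concavity of $\psi_n$ and \eqref{truncdiff}, Lemma
\ref{lem:lin} applies to $(w-v_n)(s,X_s)$ with $b=u$. Using \eqref{allmoments},
\begin{equation}\label{stab}
w(t,x)-v_n(t,x)\le\frac C{n\wedge n'}\,\E^u(1+X^*_T)^{r+2}\le\frac{C(1+|x|)^k}{n\wedge n'}
\end{equation}
for some $k$. With $w=v_{n'}$, and by symmetry, this is the second bound in \eqref{unif}. By Lemma
\ref{lem:limit}, $v=\lim v_n$ is a mild solution. Its estimates follow from Steps 1 and 3.

Let $w$ be a mild solution of \eqref{HJB}. Inequality \eqref{stab} with $n'=\infty$ gives $w\le v$.
If $w\ge-C(1+|x|)^q$, then \eqref{vn} and Proposition \ref{prop:comp} give $v_n\le w$ for every
$n$. Hence $v\le w$.
\end{proof}

\section{Application to control}\label{sec:control}

\subsection{The optimal control problem}

Let $\mathcal U$ be a nonempty closed subset of a separable normed space. An admissible control
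system consists of a filtered probability space, a cylindrical Wiener process $W$ on it, and a
predictable $\mathcal U$-valued process $a$ with $\E\int_t^T|a_s|^qds<\infty$. The state and the
cost are given by
\begin{gather}
dX^a_s=\big(AX^a_s+F(s,X^a_s)+BR(a_s)\big)ds+B\,dW_s,\qquad X^a_t=x,\label{state}\\
J(t,x,a)=\E\Big[\int_t^T\big(\bar g(s,X^a_s)+g(a_s)\big)ds+\phi(X^a_T)\Big].\notag
\end{gather}

\begin{hypothesis}\label{hyp:control}
Let $1<q\le2$ and $l=1/(q-1)$.
\begin{enumerate}
\item $R:\mathcal U\to\Xi$ and $g:\mathcal U\to\R$ are Borel, $|R(a)|\le C(1+|a|)$, and
$c|a|^q-C\le g(a)\le C(1+|a|^q)$.
\item $\phi$ and $\bar g$ are continuous, satisfy the Lipschitz estimate in $x$ of Hypothesis
\ref{hyp:data}, and are bounded from below by $-C(1+|x|)^m$ for some $m\in[1,q)$.
\item Either $r\le q$, or $\mathcal U=\Xi$ and $R$ is the identity.
\end{enumerate}
\end{hypothesis}

In \cite{MR} it is assumed that $r<q-1$, and then the lower bound in point 2 is automatic. Equation
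\eqref{state} is solved pathwise and $\E\sup_s|X^a_s|^q<\infty$, so $J$ is well defined in
$(-\infty,+\infty]$. Set
\[
h(z)=\inf_{a\in\mathcal U}\{g(a)+zR(a)\},\qquad\psi(t,x,z)=\bar g(t,x)+h(z).
\]
The function $h$ is concave and $|h(z)|\le C(1+|z|)^p$, so it satisfies the Lipschitz estimate in
$z$ of Hypothesis \ref{hyp:data}. If $\mathcal U=\Xi$ and $R$ is the identity, then
$h(z)\le-c|z|^p+C$ and Remark \ref{rem:coer} applies. Let $v$ be the solution given by Theorem
\ref{thm:concave}.

\begin{theorem}\label{thm:control}
Assume Hypotheses \ref{hyp:X} and \ref{hyp:control}. Then $J(t,x,a)\ge v(t,x)$ for every admissible
control system. Suppose moreover that the infimum defining $h(z)$ is attained at $\gamma(z)$, with
$\gamma$ Borel. Then \eqref{state} has a weak solution with
\[
a_s=\gamma\big(\nabla^Bv(s,X^a_s)\big),
\]
this control system is admissible, and $J(t,x,a)=v(t,x)$.
\end{theorem}

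\begin{proof}
The truncations in the proof of Theorem \ref{thm:concave} have the form $\psi_n=\bar g_n+h$. Let
$J_n\le J$ be the cost built with $\bar g_n$ and $\phi_n$. If $a$ is bounded,
$W+\int_t^\cdot R(a_s)ds$ is a Wiener process under an equivalent measure, and $X^a$ is the
solution of \eqref{SDE} driven by it. With $Z_s=\nabla^Bv_n(s,X^a_s)$, Proposition \ref{prop:ident}
gives
\[
v_n(t,x)=\E\Big[\phi_n(X^a_T)+\int_t^T\big(\bar g_n(s,X^a_s)+h(Z_s)-Z_sR(a_s)\big)ds\Big]\le J_n(t,x,a).
\]
For general $a$, fix $a_0\in\mathcal U$ and let $a^j=a1_{|a|\le j}+a_01_{|a|>j}$. Then
$g(a^j)\to g(a)$ in $L^1$ and $\E\sup_s|X^{a^j}_s-X^a_s|^q\to0$. Since $\bar g_n$ and $\phi_n$ have
growth $m<q$, we get $J_n(t,x,a^j)\to J_n(t,x,a)$. Thus $v_n\le J_n\le J$, and we let $n\to\infty$.

For the closed loop equation we use a localization, in the spirit of \cite{FHT}. Let $X=X^{t,x}$,
$Z_s=\nabla^Bv(s,X_s)$ and $a_s=\gamma(Z_s)$. Then $u_s=R(a_s)$ is a supergradient of $h$ at $Z_s$.
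In Lemma \ref{lem:energy}, applied to $w=v$, we have $L_s=g(a_s)-h(0)$ and $\Gamma=1$. The drift
$b^j=u1_{[t,\tau_j]}$ is bounded, and the lemma shows that $\E^{b^j}(X^*_{\tau_j})^q$ is bounded in
$j$. The stochastic exponential $\mathcal E_T$ of $u$ therefore satisfies
\[
\E\,\mathcal E_T\ge\E[\mathcal E_T1_{\tau_j=T}]=\Q^{b^j}(\tau_j=T)\to1 .
\]
So $\Q^u$ is a probability measure, and under it $X$ solves the closed loop equation. By
\eqref{energy}, the local martingale $M$ is bounded from below by the integrable variable
$-C\Theta^m$. The Fatou lemma gives $J(t,x,a)=\E^uM_T\le v(t,x)$. By \eqref{energy} again,
$\E^uI_T<\infty$, so $a$ is admissible.
\end{proof}

\subsection{A controlled wave equation}

Consider on $(0,1)$, with Dirichlet boundary conditions, the equation
\[
\partial_s^2y=\Delta y+f(y)+B_0(a_s+\dot W_s).
\]
Here $f:\R\to\R$ is Lipschitz and $B_0\in L(\Xi,L^2(0,1))$ is arbitrary. For instance, noise and
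control may be one dimensional, or may act only on a subinterval. We take
$H=L^2(0,1)\oplus H^{-1}(0,1)$, $A$ the generator of the wave group, $F(y,y')=(0,f(y))$ and
$B\xi=(0,B_0\xi)$. The embedding of $L^2(0,1)$ in $H^{-1}(0,1)$ is Hilbert--Schmidt, hence so is
$B$, and Hypothesis \ref{hyp:X} holds. In general $F$ does not take values in the range of $B$.

For $\bar y\in L^2(0,1)$ and $1<q\le2$, consider the cost
\[
\E\Big[\int_t^T\big(\|y_s-\bar y\|_{L^2}^k+|a_s|^q\big)ds+\|y_T-\bar y\|_{L^2}^k\Big].
\]
Theorem \ref{thm:control} applies for every $k\ge1$ if the control is unconstrained. It applies for
$1\le k\le q+1$ if the control takes values in an arbitrary nonempty closed subset of $\Xi$. In
particular the quadratic tracking cost is always allowed, whereas \cite{MR} requires $k<q$.

\section{Sharpness of the assumptions}\label{sec:sharp}

\subsection{The growth thresholds}

The threshold in Theorem \ref{thm:general} is due to a classical blow-up, compare \cite{DL}. Take
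$H=\Xi=\R$, $A=F=0$, $B=1$, $\psi(z)=-|z|^p/p$ and $\phi(x)=-|x|^{r+1}$. For every $a>0$ we have
$\psi(z)\le za+a^q/q$. By Proposition \ref{prop:ident} and the Girsanov theorem, any mild solution
$w$ satisfies
\[
w(0,0)\le Ta^q/q-\E|Ta+W_T|^{r+1}\le Ta^q/q-(Ta)^{r+1}.
\]
Letting $a\to\infty$, we see that there is no mild solution if $r>1/l$, or if $r=1/l$ and
$T^{q-1}>1/q$.

The threshold in Theorem \ref{thm:concave}(a) has a different origin: beyond it the value function
stays finite, but it may jump.

\begin{theorem}\label{thm:sharp}
Let $l\ge1$, $r>1+1/l$ and $T>0$. There are a finite dimensional $H$ and coefficients satisfying
Hypotheses \ref{hyp:X}, \ref{hyp:data} and \ref{hyp:conc}, with $\phi=0$ and
$\psi=\bar g(t,x)+h(z)$, $\bar g\ge0$, for which \eqref{HJB} has no mild solution bounded from below
by $-C(1+|x|)^q$. The value function of the associated control problem is discontinuous.
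\end{theorem}

\begin{proof}
\emph{The example.} Choose $\nu\in(\frac q{2r},\frac12)$. Then choose $d\in\N$ so large that
\begin{equation}\label{param}
\nu d\ge(\beta+1)q,\qquad\text{where }\beta=\frac{d/2+2}{r}.
\end{equation}
The state is $x=(x_1,x_2,\eta)\in\R^d\times\R\times\R$, and $\Xi=\R^d\times\R$. The dynamics are
\[
dX^1=dW^1,\qquad dX^2=a_s\,ds+dW^2,\qquad d\eta=0,
\]
with $a_s\ge0$ and $g(a)=a^q/q$. Thus $h(z)=-(z_2^-)^p/p$, and the infimum is attained at
$(z_2^-)^l$. Let $\chi:\R^2\to[0,1]$ be a Lipschitz function such that
\begin{align*}
\chi(y,e)&=1\quad\text{on }\big([2,4]\times[0,2]\big)\cup\big([2,\infty)\times[1,2]\big),\\
\chi(y,e)&=0\quad\text{on }\{y\le1\}\cup\{|e|\ge3\}\cup\{y\ge5,\ e\le0\}.
\end{align*}
It exists because the two sets are at distance $1$. Write $\sigma=T-s$, and define
$\bar g(T,\cdot)=0$ and
\[
\bar g(s,x)=\frac1\sigma\,G(\sigma,x_1)\,\chi\Big(\sigma^\beta x_2,\frac\eta\sigma\Big),\qquad
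G(\sigma,x_1)=\sigma^{-d/2}e^{-|x_1|^2/(2\sigma)} .
\]
This function vanishes unless $x_2\ge\sigma^{-\beta}$. Hence it is continuous up to $s=T$, and
almost everywhere
\[
|\nabla_x\bar g|\le C\sigma^{-d/2-2}1_{x_2\ge\sigma^{-\beta}}\le C|x_2|^r .
\]
So the three hypotheses hold.

Fix $\sigma_0\le\min(1,T)$ and put $t=T-\sigma_0$. Let $J^*(\eta)$ be the infimum of the cost
starting at time $t$ from $(0,6\sigma_0^{-\beta},\eta)$. We claim that, with constants independent
of $\sigma_0$ and $\eta$,
\begin{equation}\label{jump}
J^*(\eta)\ge c\,\sigma_0^{-d/2}\quad\text{for }0<\eta<\sigma_0,\qquad
J^*(\eta)\le C\sigma_0^{1-d/2}\quad\text{for }\eta<0 .
\end{equation}
For small $\sigma_0$ this shows that $J^*$ has no limit at $\eta=0$. Now, for fixed $\eta\ne0$,
$\bar g$ vanishes when $\sigma\le|\eta|/3$, so it is bounded and globally Lipschitz in $(x_1,x_2)$.
Let $w$ be a mild solution with $w\ge-C(1+|x|)^q$. Its restriction to a fixed $\eta\ne0$ is a mild
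solution on $\R^{d+1}$. By Theorems \ref{thm:concave} and \ref{thm:control}, applied with $r=0$,
this restriction is the value function. This contradicts the continuity of $w$. It remains to prove
\eqref{jump}.

\emph{Lower bound.} Let $0<\eta<\sigma_0$ and $T'=T-\eta/2$. For an admissible control put
$y_s=\sigma^\beta X^2_s$, so that $y_t=6$. We show that on the event
$E=\{\sup_{s\in[t,T]}|W^2_s-W^2_t|\le1/2\}$,
\begin{equation}\label{cross}
\int_t^{T'}\chi(y_s,\eta/\sigma)\frac{ds}\sigma\ge c_0:=\min\{\log2,\ \beta^{-1}\log(3/2)\}.
\end{equation}
If $y\ge2$ on $[t,T']$, the times with $\sigma\in[\eta/2,\eta]$ contribute $\log2$. Otherwise there
are $s_1<s_2\le T'$ with $y_{s_1}=4$, $y_{s_2}=2$ and $y\in[2,4]$ in between. Since $a\ge0$, on $E$
we have $X^2_{s_2}\ge X^2_{s_1}-1$. With $\sigma_i=T-s_i$ this reads
$2\sigma_2^{-\beta}\ge4\sigma_1^{-\beta}-1\ge3\sigma_1^{-\beta}$. So $[s_1,s_2]$ contributes
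$\log(\sigma_1/\sigma_2)\ge\beta^{-1}\log(3/2)$, and \eqref{cross} follows.

The process $G_s=G(T-s,X^1_s)$ is a bounded martingale on $[t,T']$. It is independent of $W^2$, and
$G_t=\sigma_0^{-d/2}$. Therefore
\[
\E\int_t^{T'}\bar g(s,X_s)\,ds=\E\Big[G_{T'}\int_t^{T'}\chi(y_s,\eta/\sigma)\frac{ds}\sigma\Big]
\ge c_0\,\P(E)\,\sigma_0^{-d/2}.
\]
As $\sigma_0\le1$, $\P(E)$ is bounded from below by a positive absolute constant.

\emph{Upper bound.} Let $\eta<0$ and take
\[
a_s=\frac{6\beta}{1-2^{-\beta}}\,\sigma^{-\beta-1}\,1_{|X^1_s|\le\sigma^\nu}.
\]
We have $\P(|X^1_s|\le\sigma^\nu)\le C\sigma^{\nu d}\sigma_0^{-d/2}$. For $\sigma\le\sigma_0/2$
this follows from the bound on the Gaussian density. For $\sigma>\sigma_0/2$ the right hand side is
at least $1$ if $C$ is large, because $\nu<1/2$. By \eqref{param}, $\E a_s^q\le C\sigma_0^{-d/2}$.
So $a$ is admissible, and $\E\int_t^Tg(a_s)ds\le C\sigma_0^{1-d/2}$.

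Fix $s<T$, let $s_-=\max(t,s-\sigma)$, and consider the events
\begin{gather*}
E_1=\{|X^1_s|>\sigma^\nu/2\},\qquad
E_2=\Big\{\sup_{s'\in[s_-,s]}|X^1_{s'}-X^1_s|>\sigma^\nu/2\Big\},\\
E_3=\{|W^2_s-W^2_t|>\sigma^{-\beta}\}.
\end{gather*}
Outside $E_1\cup E_2$ the indicator in $a$ equals $1$ on $[s_-,s]$. Integrating, we find
$6\sigma_0^{-\beta}+\int_{s_-}^sa_{s'}ds'\ge6\sigma^{-\beta}$, both when $s_-=t$ and when
$s_-=s-\sigma$. Hence, outside the three events, $X^2_s\ge5\sigma^{-\beta}$ and $\bar g(s,X_s)=0$.
On $E_1$ we have $G(\sigma,X^1_s)\le\sigma^{-d/2}\exp(-\sigma^{2\nu-1}/8)$. With the Gaussian tail
bounds for $E_2$ and $E_3$ we get
\[
\E\,\bar g(s,X_s)\le C\sigma^{-d/2-1}\big(e^{-c\sigma^{2\nu-1}}+e^{-c\sigma^{-2\beta}}\big)\le C .
\]
This proves the second inequality in \eqref{jump}.
\end{proof}

\subsection{Regularity of the data and the uniqueness class}

\begin{proposition}\label{prop:holder}
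There are $A$ and $B$ satisfying Hypothesis \ref{hyp:X} with the following property. For every
$\alpha\in(0,1)$ there is a bounded $\alpha$-H\"older function $\phi$ for which \eqref{HJB}, with
$F=0$ and $\psi=0$, has no mild solution.
\end{proposition}

\begin{proof}
Let $e^{sA}$ be the translation group on $H=L^2(\R)$. Let $\Xi=\R$ and $B\xi=\xi b$, where
$b(\lambda)=\lambda^{-1/2}|\log\lambda|^{-1}1_{(0,1/2)}(\lambda)$. For small $\eps>0$ set
\[
f_\eps=\eps^{-1/2}e^{TA}1_{(0,\eps)},\qquad
\phi_\eps(x)=\eps^{\alpha/2}\sin\big(\eps^{-1/2}\langle f_\eps,x\rangle\big).
\]
As $|f_\eps|=1$, the family $(\phi_\eps)$ is bounded in $C^\alpha_b(H)$. We have
$\langle f_\eps,e^{TA}b\rangle\ge c/|\log\eps|$. By the Young inequality for convolutions, the
variance of $\langle f_\eps,X^{0,x}_T\rangle$ is
\[
\vartheta_\eps=\int_0^T\langle f_\eps,e^{sA}b\rangle^2ds\le\|f_\eps\|_{L^1}^2|b|^2=\eps|b|^2 .
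\]
Hence
\[
\nabla^BP_{0,T}[\phi_\eps](0)
=\eps^{(\alpha-1)/2}\langle f_\eps,e^{TA}b\rangle\,e^{-\vartheta_\eps/(2\eps)}\to\infty .
\]
If $\nabla^BP_{0,T}[\phi](0)$ existed for every $\phi\in C^\alpha_b(H)$, it would be a bounded
functional of $\phi$ by the Banach--Steinhaus theorem. This is a contradiction.
\end{proof}

The smoothing assumptions of both \cite{MR} and \cite{M} thus fail for these $A$ and $B$, while
Theorems \ref{thm:general} and \ref{thm:concave} apply. Our last example shows, in the case $l=1$,
that the exponent $q$ in our uniqueness statements cannot be increased.

\begin{proposition}
Let $H=\Xi=\ell^2$, $Ae_j=-j^2e_j$, $B=I$, $F=0$, $\phi=0$ and $\psi(z)=-|z|^2/2$. For every
$\eps>0$, equation \eqref{HJB} has a nonzero mild solution $w$ with
$-C(1+|x|)^{2+\eps}\le w\le0$.
\end{proposition}

\begin{proof}
Let $\alpha=1+1/\eps$, $k=2\alpha-1/2$ and $\sigma=T-s$. Define
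\[
f(s)=\sum_{j\ge1}j^ke^{-j^2\sigma}e_j,\qquad\Phi(s)=\frac14\sum_{j\ge1}j^{2k-2}e^{-2j^2\sigma},\qquad
N(s,x)=e^{\langle f(s),x\rangle-\Phi(s)}.
\]
Then $|f(s)|\asymp\sigma^{-\alpha}$, $\Phi(s)\asymp\sigma^{1-2\alpha}$, $\Phi'=|f|^2/2$ and
$d\langle f(s),X_s\rangle=f(s)\,dW_s$. Set $w=-\log(1+N)$ for $s<T$, and $w(T,\cdot)=0$. We have
$\nabla w=-fN/(1+N)$, and the It\^o formula gives
\[
dw(s,X_s)=\tfrac12|\nabla w(s,X_s)|^2ds+\nabla w(s,X_s)\,dW_s,\qquad s<T .
\]
Where $|f(s)||x|\le\Phi(s)/2$ we have $N\le e^{-\Phi/2}$. In this region $w$ and $\nabla w$ are
bounded and tend to $0$ as $s\to T$. The region contains any given ball for $s$ close to $T$, so
$w$ is continuous. Elsewhere $|x|\ge c\sigma^{1-\alpha}$, so that
$|\nabla w|\le|f(s)|\le C|x|^{1+\eps}$ and $|w|\le\log2+C|x|^{2+\eps}$. Taking expectations above
and letting $s\to T$, we see that $w$ is a mild solution.
\end{proof}

\end{document}
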